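\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
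\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ql}{\overline{\bQ}_\ell}
\newcommand{\Zl}{\overline{\bZ}_\ell}

\title[Self-equivalences of Bernstein blocks]{Self-equivalences of Bernstein blocks that fix every irreducible representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dat asked whether an equivalence between blocks of $p$-adic general linear groups is determined by its effect on irreducible representations. We show that it is in characteristic zero, and that over $\Zl$ the ambiguity is exactly the Picard group of the centre, which can be infinite. We also solve the characteristic-zero problem for every Bernstein block of every reductive $p$-adic group. The self-equivalences that fix all irreducible representations form an explicit subgroup of the divisor class group of the Bernstein centre, cut out by the two-cocycles of the block. This finite group is non-trivial for a block of $\SL_8$.
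\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ with residual characteristic $p$ and residue field of order $q$, and let $G$ be the group of $F$-points of a connected reductive group. By a theorem of Bernstein \cite{BD}, the smooth complex representations of $G$ fall into blocks:
\[
\Rep(G)=\prod_{\fs}\Rep^\fs(G).
\]
Each block comes with a torsor $T$ under a complex torus and a finite group $W$ acting on $T$, and its centre is the ring $Z=\bC[T]^W$.

Many of these blocks are equivalent to one another. Such equivalences follow from the work of Bushnell and Kutzko \cite{BK} for $\GL_n$, of Heiermann \cite{Hei} for classical groups, and of Adler, Fintzen, Mishra and Ohara \cite{AFMO} for tame groups. They depend on choices of types or progenerators and on normalizations of intertwining operators, whereas the local Langlands correspondence can prescribe only their effect on irreducible representations. The remaining ambiguity is measured by the group
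\[
\Aut_0(\fs)=\left\{
\begin{array}{c}
\text{$\bC$-linear self-equivalences $\Phi$ of $\Rep^\fs(G)$}\\
\text{with $\Phi(\pi)\simeq\pi$ for all irreducible $\pi$}
\end{array}\right\}\Big/\simeq .
\]

Dat \cite{Dat17} raised the problem of uniqueness for groups of $\GL$-type, that is, products of Weil restrictions of general linear groups. He proved that certain Langlands transfers between such groups are induced by equivalences of blocks. He observed that these equivalences are unique if they are also required to be compatible with parabolic induction, and he expected this requirement to be unnecessary \cite[Remark~1.1.2]{Dat17}. He reduced the matter to the following question \cite[Remark~1.1.4]{Dat17}. Let $\mathcal H$ be the Iwahori--Hecke algebra of $\GL_n(F)$, and let $I$ be an invertible $\mathcal H$-bimodule such that $I\otimes_{\mathcal H}V\simeq V$ for every simple module $V$. Must $I$ be isomorphic to $\mathcal H$? He also proposed, as a possible strengthening of his functoriality conjecture, that uniqueness holds for blocks with coefficients in $\Zl$, where $\ell\ne p$ \cite[\S1.2.2]{Dat17}.

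In this paper we settle both points, and we compute $\Aut_0(\fs)$ with no hypothesis on $G$, $F$ or $\fs$. Our results are as follows.
\begin{enumerate}[(a)]
\item
There are natural inclusions
\[
\Pic(Z)\subseteq\Aut_0(\fs)\subseteq\Cl(Z),
\]
where $\Cl(Z)$ is the divisor class group. In particular, $\Aut_0(\fs)$ is finite and abelian. It is trivial for inner forms of groups of $\GL$-type and for symplectic, odd special orthogonal and unitary groups. Hence the answer to Dat's question is yes (Corollary~\ref{cor:dat}).
\item
A class $L\in\Cl(Z)$ defines a character $\eps^L_u$ of the stabilizer $W_u$ of each unitary point $u\in T$. The class lies in $\Aut_0(\fs)$ if and only if each $\eps_u^L$ is trivial on the \emph{essential} elements of $W_u$ (Theorem~\ref{thm:main}). These are defined by the commutator pairing of the two-cocycle that the block determines on $W_u$. If these cocycles are trivial, then $\Aut_0(\fs)=\Pic(Z)$.
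\item
Uniqueness fails for general $G$. There is a block of $\SL_8$ with $\Aut_0(\fs)\simeq\bZ/2\bZ$, and a block of a group over $\bQ_2$ with $\Aut_0(\fs)\neq\Pic(Z)$ (\S\ref{sec:examples}).
\item
For a block of $\GL_n(F)$ over $\Zl$, the analogous group is the Picard group of the centre. It is infinite whenever the block splits over $\Ql$ (Theorem~\ref{thm:integral} and Proposition~\ref{prop:infinite}). Thus the uniqueness proposed in \cite[\S1.2.2]{Dat17} fails, but it holds up to twisting by a line bundle.
\end{enumerate}

The upper bound in (a) rests on two observations. A self-equivalence that acts trivially on $Z$ is determined in codimension one, and every divisor of $T/W$ contains a point at which the parabolically induced representation is multiplicity-free. This part uses only Bernstein's theory. For (b) we also use two theorems of Solleveld, which we recall in \S\ref{sec:cocycles}. Related work is discussed in \S\ref{sec:comparison}.

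\subsection*{Notation}
Write $\fs=[M,\sigma]$, where $M$ is a Levi factor of a parabolic subgroup $P$ of $G$ and $\sigma$ is an irreducible unitary supercuspidal representation of $M$. Normalized parabolic induction and restriction are denoted by $i_P$ and $r_P$.

Let $M^1$ be the subgroup of $M$ generated by its compact subgroups, let $X=\Hom(M/M^1,\bC^\times)$, and put $S=\bC[X]=\bC[M/M^1]$. Then $T$ is the set of isomorphism classes of the $\sigma\otimes\chi$ with $\chi\in X$, and $W$ is the stabilizer of $T$ in $N_G(M)/M$. We have finite extensions of normal domains $Z\subseteq\bC[T]\subseteq S$, and we put $Q=\Frac(Z)$.

The group $W$ acts faithfully on $\fa=\Hom(M/M^1,\bR)$ and on $\ft=\fa\otimes_\bR\bC$, the Lie algebra of $X$. Every $t\in T$ is uniquely of the form $u\exp(\nu)$ with $u$ unitary and $\nu\in\fa$. If $w\in W$ fixes $t$, then it fixes $u\exp(c\nu)$ for all $c\in\bR$. Hence every component of $T^w$ contains a unitary point.

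Modules over non-commutative algebras are right modules. The letter $\fp$ always denotes a height-one prime of $Z$. Recall that a finite torsion-free $Z$-module $E$ is reflexive if and only if $E=\bigcap_\fp E_\fp$.

\section{The class group of the centre}
\label{sec:class}

In this section we embed $\Aut_0(\fs)$ in $\Cl(Z)$.

Let $\Pi=i_P(\sigma\otimes S)$, where $M$ acts on $S$ by multiplication, and let $A=\End_G(\Pi)$. By results of Bernstein (see \cite[VI.10]{Ren}), $\Pi$ is a finitely generated projective generator of $\Rep^\fs(G)$, the algebra $A$ contains $S$, and the centre of $A$ is the subring $Z$ of $S$. We identify $\Rep^\fs(G)$ with the category of $A$-modules by means of $\Hom_G(\Pi,-)$. Then $i_P(\sigma\otimes\chi)$ corresponds to $\bC_\chi\otimes_SA$, and the $\bC$-linear self-equivalences of the block are the functors $-\otimes_AI$ for invertible $A$-bimodules $I$ over $\bC$. Put $A_Q=A\otimes_ZQ$.

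\begin{lemma}
\label{lem:order}
The algebra $A$ is finitely generated and projective as a left $S$-module, and finitely generated and reflexive as a $Z$-module. The $Q$-algebra $A_Q$ is central simple, and $A_Q\otimes_Q\Frac(S)$ acts on $\Frac(S)\otimes_SA$ as the full algebra of $\Frac(S)$-linear endomorphisms.
\end{lemma}

\begin{proof}
For a small compact open subgroup $J$, the representation $\Pi$ is a direct summand of $C_c(G/J)^m$ for some $m$. So $A$ is a direct summand of the $S$-module $(\Pi^J)^m\simeq(i_P(\sigma)^J\otimes S)^m$, which is free of finite rank. Since $S$ is finite and reflexive over $Z$, the first statement follows.

By generic irreducibility \cite[VI.8.5]{Ren}, the module $\bC_\chi\otimes_SA$ is simple for some $\chi$. By Burnside's theorem and Nakayama's lemma, the image of $A_Q$ spans the endomorphism algebra of $\Frac(S)\otimes_SA$ over $\Frac(S)$. As $A_Q$ acts faithfully on this space, it has no non-zero nilpotent ideal. Its centre is $Q$, so it is central simple. The last statement is now clear.
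\end{proof}

Next we recall the description of $\Cl(Z)$ by Galois descent, which is due to Samuel \cite{Sam}; see also \cite{Lor}. Let $L\subset Q$ be a divisorial fractional ideal of $Z$. Since $\bC[T]$ is factorial, the pull-back of $L$ to $T$ has a generator $h=h_L\in\bC(T)^\times$. It satisfies
\begin{equation}
\label{eq:h}
h\,\bC[T]_\fp=L_\fp\,\bC[T]_\fp\quad\text{for all }\fp,
\qquad L=h\,\bC[T]\cap Q .
\end{equation}
The functions $\eps_w=w(h)/h$ form a one-cocycle of $W$ with values in $\bC[T]^\times$. For $t\in T$, we obtain a character
\[
\eps^L_t\colon W_t\longrightarrow\bC^\times,\qquad w\longmapsto\eps_w(t),
\]
which depends only on the class of $L$.

\begin{lemma}
\label{lem:samuel}
\begin{enumerate}[\upshape(a)]
\item The map $L\mapsto(\eps_w)$ is an injective homomorphism $\Cl(Z)\to H^1(W,\bC[T]^\times)$, so $\Cl(Z)$ is finite. It is bijective if no non-trivial element of $W$ fixes a divisor of $T$ pointwise.
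\item The character $\eps_t^L$ is trivial on every $s\in W_t$ that acts on $\ft$ as a reflection.
\item The ideal $L$ is invertible if and only if $\eps^L_u=1$ for all unitary $u\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\eps_w=w(y)/y$ with $y\in\bC[T]^\times$, then $h/y$ lies in $Q$ and generates $L$. The cohomology group is finite because $\bC[T]^\times$ is an extension of a lattice by $\bC^\times$. By Hilbert's Theorem 90, every cocycle has the form $w(h)/h$ with $h\in\bC(T)^\times$. The divisor of $h$ is then $W$-invariant, so it is a pull-back if $T\to T/W$ is unramified in codimension one.

(b) The element $s$ fixes pointwise a prime divisor $D$ through $t$. By \eqref{eq:h}, we have $h=ay$, where $a\in Q$ and $y$ is a unit at the generic point of $D$. So $\eps_s=s(y)/y$ equals $1$ on $D$.

(c) By \eqref{eq:h}, $h^{-1}L$ consists of the $f\in\bC[T]$ with $w(f)=\eps_w^{-1}f$ for all $w$. Moreover, $L$ is principal near the image of $t$ if and only if some such $f$ is non-zero at $t$. This forces $\eps_t^L=1$. Conversely, if $\eps_t^L=1$, we can take $f=\sum_w\eps_w\,w(f_0)$, where $f_0$ equals $1$ at $t$ and vanishes on the rest of $Wt$. Finally, the values of $\eps_w$ on $T^w$ are roots of unity. Hence $\eps_w$ is constant on each component of $T^w$, and it suffices to test unitary points.
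\end{proof}

\begin{lemma}
\label{lem:action}
Put $I_L=\bigcap_\fp L_\fp A_\fp\subset A_Q$. Then $I_L=h_LA=Ah_L$. The map $L\mapsto\Phi_L:=-\otimes_AI_L$ is an injective homomorphism from $\Cl(Z)$ to the group of isomorphism classes of self-equivalences of $\Rep^\fs(G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:h} and the inclusion $\bC[T]\subseteq A$, we have $h_LA_\fp=L_\fp A_\fp=A_\fp h_L$ for each $\fp$. Since $A$ is reflexive, intersecting over $\fp$ gives the first statement. It follows that $I_L$ is invertible and that $L\mapsto I_L$ is multiplicative. If $I_L\simeq A$ as bimodules, then $I_L=aA$ with $a\in Q^\times$, and so $L=I_L\cap Q=aZ$.
\end{proof}

Thus $a\mapsto h_Lah_L^{-1}$ is an automorphism $\alpha_L$ of $A$ that fixes $S$ pointwise, and $\Phi_L^{\pm1}$ is the functor of twisting modules by $\alpha_L$.

We call a point of $T/W$ \emph{multiplicity-free} if it has a preimage $t\in T$ such that no irreducible representation occurs twice in a composition series of $i_P(t)$.

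\begin{lemma}
\label{lem:multfree}
Every prime divisor of $T/W$ contains a multiplicity-free point.
\end{lemma}

\begin{proof}
The given divisor is the image of a prime divisor $D$ of $T$. Let $W_D$ be the subgroup of $W$ that fixes $D$ pointwise. Then $W_t=W_D$ for all $t$ in a dense open subset $D^\circ$ of $D$. We use two standard facts \cite[VI.5, VI.7.2]{Ren}: the composition factors of $r_Pi_P(t)$ are the $w(t)$ with $w\in N_G(M)/M$, and $r_P(\pi)\ne0$ for every irreducible subquotient $\pi$ of $i_P(t)$. By Frobenius reciprocity, the first gives
\begin{equation}
\label{eq:end}
\dim\End_G(i_P(t))\le|W_t| .
\end{equation}

If $W_D=1$ and $t\in D^\circ$, then $r_Pi_P(t)$ is multiplicity-free, and hence so is $i_P(t)$.

Suppose that $W_D$ contains some $w\neq1$. Then $D$ is a component of $T^w$, so it is a translate of a subtorus of codimension one. The finite group $W_D$ acts faithfully on the real vector space $\fa$ and fixes a hyperplane pointwise, so $|W_D|=2$. Since $D$ contains a unitary point, its unitary points are Zariski dense. Choose a unitary $t\in D^\circ$. Then $i_P(t)$ is unitary, hence semisimple, and its endomorphism algebra has dimension at most $2$ by \eqref{eq:end}. A repeated constituent would make this dimension at least $4$.
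\end{proof}

At a multiplicity-free point, the completion of $A$ is a generalized matrix algebra in the sense of Bella\"iche and Chenevier \cite[\S1.4]{BC}. The next proof exploits this structure directly.

\begin{lemma}
\label{lem:local}
Let $I\subset A_Q$ be an invertible $A$-sub-bimodule such that $V\otimes_AI\simeq V$ for all simple $V$, and put $L=I\cap Q$. Then the support of $I/LA$ contains no multiplicity-free point.
\end{lemma}

\begin{proof}
Suppose that $i_P(\sigma\otimes\chi)$ is multiplicity-free, and let $z$ be the image of $\chi$ in $T/W$. Let $\hat Z$, $\hat A$ and $\hat I$ be the completions at $z$, and let $\hat S$ be the completion of $S$ at $\chi$. Then $\hat Z\subseteq\hat S$ are normal domains. Put $\hat Q=\Frac(\hat Z)$ and $B=A_Q\otimes_Q\hat Q$, so that $\hat A$ and $\hat I$ are lattices in $B$.

Write $1=\sum_ie_i$ with orthogonal primitive idempotents $e_i\in\hat A$, and let $V_i$ be the simple quotient of $e_i\hat A$. The free $\hat S$-module $(\hat S\otimes_SA)e_i$ has rank $\dim(\bC_\chi\otimes_SA)e_i$. This is the multiplicity of $V_i$ in $\bC_\chi\otimes_SA$, so it is at most one. By Lemma~\ref{lem:order}, $e_i$ becomes a matrix of rank one over $\Frac(\hat S)$. Therefore
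\[
\dim_{\hat Q}e_iBe_j=1\qquad\text{for all }i,j.
\]

The module $e_i\hat I$ is a projective cover of $V_i\otimes_AI\simeq V_i$, so there is an isomorphism $e_i\hat A\to e_i\hat I$. It sends $e_i$ to an element of $e_iBe_i=\hat Qe_i$. Hence $e_i\hat I=a_ie_i\hat A$ for some $a_i\in\hat Q^\times$. Since $\hat I$ is also a left $\hat A$-module, we have
\[
a_i\,e_j\hat Ae_i\subseteq e_j\hat Ie_i=a_j\,e_j\hat Ae_i .
\]
The $\hat Z$-module $e_j\hat Ae_i$ is finite, torsion-free and non-zero. So $a_i/a_j$ is integral over $\hat Z$ and lies in $\hat Z$. By symmetry it is a unit, and we conclude that $\hat I=a_1\hat A$.

Finally, $L$ is the set of elements of $I$ that commute with $A$, and the formation of this set commutes with flat base change. So $L\otimes_Z\hat Z$ contains $a_1$, and the completion of $I/LA$ at $z$ vanishes.
\end{proof}

\begin{proposition}
\label{prop:upper}
Every element of $\Aut_0(\fs)$ is of the form $\Phi_L$ for a unique $L\in\Cl(Z)$.
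\end{proposition}

\begin{proof}
Let $\Phi=-\otimes_AI$ fix all simple modules. Every maximal ideal of $Z$ annihilates a simple module, so the automorphism of $Z$ induced by $\Phi$ fixes all maximal ideals. It is therefore the identity, that is, the two actions of $Z$ on $I$ agree.

Since $A_Q$ is central simple, the invertible bimodule $I\otimes_ZQ$ is isomorphic to $A_Q$. Since $I$ is finitely generated and projective over $A$, it is reflexive over $Z$. So we may assume that $I=\bigcap_\fp I_\fp\subset A_Q$, and then $L=I\cap Q$ is a divisorial fractional ideal. By Lemmas~\ref{lem:multfree} and~\ref{lem:local}, the support of $I/LA$ contains no prime divisor. Thus $I_\fp=L_\fp A_\fp$ for all $\fp$, which means that $I=I_L$. Uniqueness follows from Lemma~\ref{lem:action}.
\end{proof}

\begin{corollary}
\label{cor:dat}
Suppose that $G$ is a product of Weil restrictions of inner forms of general linear groups, symplectic groups, odd special orthogonal groups and unitary groups. Then $\Aut_0(\fs)$ is trivial for every $\fs$. In particular, the equivalences of \cite[Theorem~1.1.2]{Dat17} are unique up to isomorphism, and an invertible bimodule over the Iwahori--Hecke algebra of $\GL_n(F)$ that fixes all simple modules is trivial.
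\end{corollary}

\begin{proof}
For these groups, $M$ is a product of general linear groups over division algebras and a group with compact centre. The group $N_G(M)/M$ acts trivially on the representations of the last factor. It permutes general linear factors of equal size and, in the classical cases, replaces their representations independently by (conjugate) duals. Hence $(T,W)$ is a product of pairs $((\bC^\times)^m,S_m)$ and $((\bC^\times)^m,\{\pm1\}^m\rtimes S_m)$, acting by permutations and inversions. So $Z$ is a localization of a polynomial ring, and $\Cl(Z)=0$. The statements of \cite{Dat17} are made over $\Ql$, which is isomorphic to $\bC$.
\end{proof}

\section{The role of the two-cocycles}
\label{sec:cocycles}

In this section we decide which of the functors $\Phi_L$ fix all irreducible representations.

Fix a unitary point $u=\sigma\otimes\chi_u$ of $T$. Solleveld \cite{SolEnd} attaches to $u$ a root system $\Sigma_u$ of linear forms on $\fa$, real parameters $k_\alpha$, a decomposition $W_u=W(\Sigma_u)\rtimes R_u$ in which $R_u$ preserves a positive system, and a two-cocycle $\natural_u$ of $R_u$. We inflate $\natural_u$ to $W_u$ and denote the standard basis of $\bC[W_u,\natural_u]$ by $\{N_w\}$. The \emph{twisted graded Hecke algebra} is the vector space
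\[
\bH_u=\bC[\ft]\otimes\bC[W_u,\natural_u],
\]
in which both factors are subalgebras and
\begin{equation}
\label{eq:cross}
N_rf=r(f)N_r,\qquad fN_{s_\alpha}-N_{s_\alpha}s_\alpha(f)=k_\alpha\frac{f-s_\alpha(f)}{\alpha}
\end{equation}
for $f\in\bC[\ft]$, $r\in R_u$ and simple roots $\alpha$. We call a finite-dimensional module over such an algebra \emph{real} if its $\bC[\ft]$-weights lie in $\fa$. We use the following two results.

\begin{enumerate}[(S1)]
\item
\cite[Theorem~B and \S\S6--8]{SolEnd}. Let $\Omega$ be a sufficiently thin $W_u$-stable connected tube around $\fa$ in $\ft$, and let $\cU\subset X$ be the preimage of $W\cdot u\exp(\Omega)$. The map $\exp_u\colon\lambda\mapsto\chi_u\exp(\lambda)$ identifies $\Omega$ with a component of $\cU$, whose characteristic function we denote by $1_u$. Let $A^\an$ and $\bH_u^\an$ be obtained from $A$ and $\bH_u$ by extending their centres to the invariant holomorphic functions on $\cU$ and on $\Omega$, respectively. Then there is an isomorphism
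\[
1_uA^\an1_u\simeq\bH_u^\an
\]
that is given on holomorphic functions by pull-back along $\exp_u$. Through it, $V\mapsto V1_u$ is an equivalence from the finite-length representations with cuspidal support in $W\cdot u\exp(\fa)$ to the real $\bH_u$-modules.
\item
\cite[\S6.2]{SolAHA}, \cite[\S1]{SolGHA}. For any twisted graded Hecke algebra with real parameters, the restrictions of the simple real tempered modules to the twisted group algebra form a basis of the rational Grothendieck group of the latter.
\end{enumerate}

Let $\eps$ be a character of $W_u$ that is trivial on $W(\Sigma_u)$. By \eqref{eq:cross}, the formula $\beta_\eps(fN_w)=\eps(w)fN_w$ defines an automorphism of $\bH_u$. By Lemma~\ref{lem:samuel}(b), this applies to $\eps=\eps_u^L$.

\begin{lemma}
\label{lem:transfer}
The functor $\Phi_L$ fixes all irreducible representations with cuspidal support in $W\cdot u\exp(\fa)$ if and only if twisting by $\beta_{\eps_u^L}$ fixes all simple real $\bH_u$-modules.
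\end{lemma}

\begin{proof}
We may assume that $L\subseteq Z$, so that $h=h_L$ lies in $\bC[T]$. The automorphism $\alpha_L$ fixes $S$, so it extends to $A^\an$ and fixes $1_u$. By (S1), it induces an automorphism $\alpha$ of $\bH_u^\an$ with $ha=\alpha(a)h$ for all $a$, where we regard $h$ as a function on $\Omega$.

Each unit $\eps_w$ of $\bC[T]$ is a constant times a character. So for $w\in W_u$ it pulls back to $\eps_u^L(w)e^{l_w}$ for a linear form $l_w$ on $\ft$, and $l_{vw}=l_v+v(l_w)$. Put $l=|W_u|^{-1}\sum_wl_w$ and $h'=e^lh$. Then $v(l)=l-l_v$, so $v(h')=\eps_u^L(v)h'$ for all $v\in W_u$.

In particular, $h'$ is $W(\Sigma_u)$-invariant. Hence \eqref{eq:cross} gives $h'a=\beta^{-1}(a)h'$ for all $a\in\bH_u^\an$, where $\beta=\beta_{\eps_u^L}$. On the other hand, $h'a=e^l\alpha(a)e^{-l}h'$. We can cancel $h'$, because $\bH_u^\an$ is a free right module over the domain of holomorphic functions on $\Omega$. Thus $\alpha$ and $\beta^{-1}$ differ by an inner automorphism, and the lemma follows from (S1).
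\end{proof}

We call $w\in W_u$ \emph{essential} if
\[
N_vN_w=N_wN_v\quad\text{for all $v\in W_u$ that commute with $w$ and fix $\ft^w$ pointwise.}
\]
This property depends only on the cohomology class of $\natural_u$ and on the conjugacy class of $w$.

\begin{proposition}
\label{prop:graded}
Let $\eps$ be a character of $W_u$ that is trivial on $W(\Sigma_u)$. Twisting by $\beta_\eps$ fixes all simple real $\bH_u$-modules if and only if $\eps(w)=1$ for every essential $w$.
\end{proposition}

\begin{proof}
First suppose that $\eps$ is trivial on the essential elements. Let $E_d$ be the span of the $fN_w$ with $\deg f\le d$ and $\eps(w)\ne1$. We show by induction that $E_d\subseteq[\bH_u,\bH_u]$, starting from $E_{-1}=0$.

Let $\eps(w)\neq1$, and let $f$ be homogeneous of degree $d$. Using $\ft^*=(\ft^*)^w\oplus(1-w)\ft^*$, write
\[
f=f_0+\sum_i(x_i-w(x_i))g_i,
\]
where $f_0$ is a polynomial in $(\ft^*)^w$, $x_i\in\ft^*$, and $\deg g_i=d-1$. Since $w$ is not essential, there is a $v$ that commutes with $w$, fixes $\ft^w$ pointwise, and satisfies $N_vN_wN_v^{-1}=cN_w$ with $c\neq1$. This $v$ fixes $f_0$. The relations \eqref{eq:cross} respect the eigenspaces of $\beta_\eps$, so modulo $E_{d-1}$ we have
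\[
[x_i,g_iN_w]\equiv(x_i-w(x_i))g_iN_w,
\qquad
N_vf_0N_wN_v^{-1}-f_0N_w\equiv(c-1)f_0N_w .
\]
This completes the induction. It follows that $\beta_\eps(a)-a$ is a sum of commutators for every $a\in\bH_u$. So a simple module and its twist have the same character, and they are isomorphic.

Conversely, suppose that $\beta_\eps$ fixes all simple real modules, and let $w$ be essential. Choose $\nu\in\fa^w$ whose stabilizer $W'$ in $W_u$ is the pointwise stabilizer of $\ft^w$. After conjugating $w$, we may assume that $\nu$ is dominant. Then $W'$ is the semi-direct product of a standard parabolic subgroup of $W(\Sigma_u)$ and a subgroup of $R_u$. So
\[
\bH'=\bC[\ft]\otimes\bC[W',\natural_u]
\]
is a subalgebra of $\bH_u$ and is itself a twisted graded Hecke algebra.

Let $\tau$ be a simple real $\bH'$-module. For $c\in\bR$, translation by $c\nu$ is an automorphism of $\bH'$ that fixes $\bC[W',\natural_u]$. Let $\tau_c$ be the resulting module, whose weights are those of $\tau$ shifted by $c\nu$. These weights lie in a single $W'$-orbit $\Xi$. Take $c$ so large that $x\Xi\cap\Xi=\emptyset$ for all $x\in W_u\smallsetminus W'$.

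For a finite-dimensional $\bH_u$-module $V$, let $V_\Xi$ be the sum of its generalized weight spaces with weights in $\Xi$. It is cut out by the central subalgebra $\bC[\ft]^{W'}$ of $\bH'$. So $V\mapsto V_\Xi$ is an exact functor to $\bH'$-modules, and it commutes with twisting by $\beta_\eps$. Now take $V=\tau_c\otimes_{\bH'}\bH_u$. Its weights, with multiplicity, are the translates of those of $\tau_c$ by a set of representatives for $W_u/W'$. Hence $V$ is real and $V_\Xi=\tau_c$. By hypothesis, $V$ and its twist have the same composition factors, so the same holds for $\tau_c$. In particular,
\[
\tr(N_w\mid\tau)=\eps(w)\tr(N_w\mid\tau).
\]
By (S2), this identity holds with $\tau$ replaced by any finite-dimensional $\bC[W',\natural_u]$-module. Since $w$ is essential, it is $\natural_u$-regular in $W'$ in the sense of Schur, so some irreducible projective character of $W'$ is non-zero at $N_w$. We conclude that $\eps(w)=1$.
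\end{proof}

\begin{theorem}
\label{thm:main}
The map $L\mapsto\Phi_L$ is an isomorphism
\[
\left\{L\in\Cl(Z)\;\middle|\;
\begin{array}{c}
\eps_u^L(w)=1\text{ for all unitary }u\in T\\
\text{and all essential }w\in W_u
\end{array}\right\}
\stackrel{\sim}{\longrightarrow}\Aut_0(\fs).
\]
The left-hand side contains $\Pic(Z)$, and equals $\Pic(Z)$ if every $\natural_u$ is a coboundary.
\end{theorem}

\begin{proof}
Every irreducible representation in the block has cuspidal support in $W\cdot u\exp(\fa)$ for some unitary $u$. So the first statement follows from Proposition~\ref{prop:upper}, Lemma~\ref{lem:transfer} and Proposition~\ref{prop:graded}. The second follows from Lemma~\ref{lem:samuel}(c), since all elements of $W_u$ are essential when $\natural_u$ is a coboundary.
\end{proof}

\section{Two examples}
\label{sec:examples}

Our first example is a block of $\SL_8$ that is due to Kutzko and appears in Roche \cite[\S4]{Roc}. Assume that $q\equiv1\pmod4$. Adler, Fintzen and Ohara \cite[\S\S2--3]{AFO} identify its Hecke algebra with a non-trivially twisted group algebra of the product of $\bZ$ and the infinite dihedral group. In the presentation given by Aubert and Plymen \cite[\S6]{AP}, this algebra is
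\[
\bC[x^{\pm1},y^{\pm1}]\rtimes\langle s\rangle,
\qquad s^2=1,\quad sxs=x^{-1},\quad sys=-y .
\]

\begin{proposition}
\label{prop:sl8}
For this block, $\Aut_0(\fs)\simeq\bZ/2\bZ$.
\end{proposition}

\begin{proof}
Because of the sign, $s$ acts freely on $(\bC^\times)^2$. So the centre $Z=\bC[x^{\pm1},y^{\pm1}]^s$ is regular, and Theorem~\ref{thm:main} gives $\Aut_0(\fs)=\Pic(Z)=\Cl(Z)$. As in Lemma~\ref{lem:samuel}(a), this group is $H^1(\langle s\rangle,\bC[x^{\pm1},y^{\pm1}]^\times)$. The units $f$ with $f\cdot s(f)=1$ are the $\pm x^a$, and the coboundaries are the $\pm x^{2a}$, where $a\in\bZ$.
\end{proof}

The non-trivial element is the twist by the automorphism that fixes $x$ and $y$ and sends $s$ to $xs$.

Our second example shows that the cocycles cannot be omitted from Theorem~\ref{thm:main}. Let $F=\bQ_2$, let $E/F$ be the unramified quartic extension, and let $D$ be the quaternion division algebra over $F$. Let $\eta$ be a quartic character of $F^\times$ attached to $F(\zeta_{16}+\zeta_{16}^{-1})$, and let $\omega$ be the quadratic character attached to $F(\sqrt{-1})$. The group $C=\langle\eta^2,\omega\rangle$ has order four. It is attached to the totally ramified extension $F(\zeta_8)$, so it contains no non-trivial unramified character.

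Choose a two-dimensional unitary representation of the Weil group whose projective image is $\mathrm{Gal}(F(\zeta_8)/F)$, and let $\delta$ be the corresponding irreducible representation of $D^\times$. The characters $\lambda$ with $\delta\otimes(\lambda\circ\Nrd)\simeq\delta$ are exactly those in $C$. Let $B_\lambda$, for $\lambda\in C$, be corresponding intertwining operators. The restriction of $\delta$ to $\SL_1(D)$ is twice an irreducible representation \cite[\S7]{LL}, so the $B_\lambda$ span a matrix algebra. Hence $B_\lambda$ and $B_{\lambda'}$ anticommute whenever $\lambda$ and $\lambda'$ generate $C$.

We define
\begin{multline*}
G=\{(g_1,g_2,d,x)\in\GL_4(F)\times\GL_4(F)\times D^\times\times E^\times\mid\\
\det g_1=\det g_2=\Nrd d=N_{E/F}(x)\},
\end{multline*}
and let $M$ be the Levi subgroup in which $g_1$ and $g_2$ are diagonal. Put $\eta_1=\eta$ and $\eta_2=\eta\omega$, and let $\chi_k=1\boxtimes\eta_k\boxtimes\eta_k^2\boxtimes\eta_k^3$ for $k=1,2$. Let $\sigma$ be the restriction of $\chi_1\boxtimes\chi_2\boxtimes\delta\boxtimes1$ to $M$.

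\begin{proposition}
\label{prop:notpic}
The representation $\sigma$ is irreducible, and for $\fs=[M,\sigma]$ the group $\Aut_0(\fs)$ is strictly larger than $\Pic(Z)$.
\end{proposition}

\begin{proof}
We first determine $T$ and $W$. The group $M^1$ surjects onto $\cO_D^\times$, on which $\delta$ is irreducible because it has no non-trivial unramified self-twist. So $\sigma|_{M^1}$ is irreducible, and $T\simeq\Hom(\Lambda,\bC^\times)$ with
\[
\Lambda=M/M^1=\Bigl\{(a,b)\in\bZ^4\times\bZ^4\Bigm|\sum a_i=\sum b_i\in4\bZ\Bigr\}
=\Lambda_0\oplus\Lambda_0\oplus\bZ(1,\dots,1).
\]
Here $\Lambda_0\subset\bZ^4$ is the lattice of vectors with sum zero.

Let $c\in S_4$ be the four-cycle with $c(\chi_k)=\chi_k\cdot(\eta_k\circ\det)$. An element $(w_1,w_2)$ of $W\subseteq S_4\times S_4$ must preserve the restrictions of the $\chi_k$ to the diagonal subgroup of $\SL_4(\bZ_2)$. Since $\eta_k$ has order four on $\bZ_2^\times$, it has the form $(c^i,c^j)$. Such an element twists $\sigma$ by $\eta^{i+j}\omega^j\circ\Nrd$. If $i+j$ is even, then $\eta^{i+j}\omega^j\in C$. If $i+j$ is odd, then this character has order four on $\bZ_2^\times$, so it is not an unramified twist of an element of $C$. Therefore
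\[
W=\{(c^i,c^j)\mid i\equiv j\bmod2\}\simeq\bZ/4\bZ\times\bZ/2\bZ,
\]
and $W$ fixes $\sigma$.

The group $W$ contains no reflection. By Lemma~\ref{lem:samuel}, the character $\eps(c^i,c^j)=(-1)^i$, regarded as a constant cocycle, defines a class $L\in\Cl(Z)\smallsetminus\Pic(Z)$. By Theorem~\ref{thm:main}, it suffices to show that if $\eps(w)=-1$ and $w$ fixes a unitary point $u$, then $w$ is not essential in $W_u$.

For such a $w$, we have $(1-w)\Lambda=(1-c)\Lambda_0\oplus(1-c)\Lambda_0$, and this contains $(1-v)\Lambda$ for every $v\in W$. Hence $W_u=W$, and $W$ fixes $\ft^w$ pointwise. Moreover, $u$ is the restriction of $\chi_1'\boxtimes\chi_2'\boxtimes\delta\boxtimes1$, where $\chi_k'$ is a unitary unramified twist of $\chi_k$ and
\[
c(\chi'_k)=\chi_k'\cdot(\eta_k\xi_k\circ\det)
\]
for some unramified character $\xi_k$ with $\xi_k^4=1$.

Let $\pi_k$ be the irreducible representation of $\GL_4(F)$ induced from $\chi_k'$, and let $B_k$ intertwine $\pi_k$ with its twist by $\eta_k\xi_k$. Then $i_P(u)$ is the restriction of $\pi_1\boxtimes\pi_2\boxtimes\delta\boxtimes1$ to $G$. As the $\xi_k$ are trivial on $N_{E/F}(E^\times)$, the operators
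\[
B_1\otimes B_2\otimes B_{\eta^2\omega}
\qquad\text{and}\qquad
B_1^2\otimes1\otimes B_{\eta^2}
\]
commute with $G$. They anticommute with each other. By \eqref{eq:end}, the semisimple representation $i_P(u)$ therefore has fewer than eight inequivalent constituents.

Since $\Sigma_u$ is empty, (S1) matches these constituents with the simple $\bC[W,\natural_u]$-modules. So $\bC[W,\natural_u]$ is not commutative. Its commutator pairing is then the unique non-trivial alternating bicharacter of $\bZ/4\bZ\times\bZ/2\bZ$, whose radical consists of the squares. As $\eps(w)=-1$, the element $w$ is not a square, so it is not essential.
\end{proof}

\section{Integral blocks of general linear groups}
\label{sec:integral}

In this section $F$ has characteristic zero, as in \cite{Dat17}, and $G=\GL_n(F)$. Let $\ell\ne p$ be a prime, put $\cO=\Zl$ and $K=\Ql$, and let $k=\cO/\fm$ be the residue field. Let $\cB$ be a block of the category of smooth $\cO[G]$-modules, and let $Z_\cB$ be its centre. The objects of $\cB$ on which $\ell$ is invertible form a finite product $\cB_K$ of Bernstein blocks \cite[\S1.2]{Dat17}, whose centre we denote by $Z_K$. We write $V_K=V[1/\ell]$. Let $\Aut_0(\cB)$ be the group of isomorphism classes of $\cO$-linear self-equivalences of $\cB$ that fix every irreducible object of $\cB_K$.

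Let $H$ be the component in $\cB$ of the left regular representation $C_c^\infty(G,\cO)$. It is a torsion-free projective generator of $\cB$, and
\[
Z_\cB=\{z\in Z_K\mid zH\subseteq H\}.
\]
Let $U=U_n$ be the upper unitriangular subgroup, and let $\psi(u)=\psi_0(\sum_iu_{i,i+1})$ for a non-trivial smooth character $\psi_0\colon F\to\cO^\times$. Let $\Gamma$ be the component in $\cB$ of the representation compactly induced from $(U,\psi)$. We use the following facts.
\begin{enumerate}[(G1)]
\item The representation $\Gamma$ is finitely generated and projective. See \cite{Helm}, and \cite{DHKM} for general coefficient rings.
\item The natural map $Z_K\to\End_G(\Gamma_K)$ is bijective \cite[\S4]{BH}.
\item For an integral irreducible $K$-representation, the reductions modulo $\fm$ of its finitely generated $G$-stable lattices have finite length and the same composition factors \cite[II.5.11]{Vig}. These reductions generate the Grothendieck group of finite-length $k$-representations of $G$ \cite[\S9.7]{MS}.
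\end{enumerate}

The next lemma is proved by the induction along the mirabolic subgroup that goes back to Gelfand and Kazhdan \cite{GK}.

\begin{lemma}
\label{lem:whittaker}
We have
\[
H=\{f\in H_K\mid\varphi(f)\in\Gamma\text{ for all }\varphi\in\Hom_G(H,\Gamma)\}.
\]
\end{lemma}

\begin{proof}
Let $P_n\subset\GL_n(F)$ be the group of matrices with last row $(0,\dots,0,1)$. We claim that for every non-zero $f\in C_c^\infty(\GL_n(F),k)$ there are $g\in\GL_n(F)$ and $b\in P_n$ such that
\begin{equation}
\label{eq:whit}
\int_{U_n}f(gub)\psi(u)\,du\neq0 .
\end{equation}
This is clear for $n=1$. Let $n>1$, and write $P_n=\GL_{n-1}(F)\ltimes Y$ with $Y\simeq F^{n-1}$. Choose $g_0$ with $f(g_0)\neq0$. The Fourier transform of $y\mapsto f(g_0y)$ is non-zero and locally constant, so it is non-zero at a non-trivial character of $Y$. All such characters are conjugate to $\psi|_Y$. Hence, for some $a\in\GL_{n-1}(F)$, the function
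\[
f'(x)=\int_Yf(g_0a^{-1}xya)\psi(y)\,dy,\qquad x\in\GL_{n-1}(F),
\]
is non-zero at $x=1$. By induction, \eqref{eq:whit} holds for $f'$ with some $g'$ and some $b'\in P_{n-1}$. Conjugation by $b'$ preserves $\psi|_Y$ and scales $dy$ by a power of $p$. So \eqref{eq:whit} holds for $f$ with $g=g_0a^{-1}g'$ and $b=b'a$. This proves the claim.

For fixed $b$, the integral in \eqref{eq:whit}, regarded as a function of $g$, defines a map $\varphi_b\in\Hom_G(H,\Gamma)$. Let $f\in H_K\smallsetminus H$. Since $f$ takes finitely many values, there is an $a\in\fm$ such that $af$ is $\cO$-valued and non-zero modulo $\fm$. By the claim, $\varphi_b(af)$ takes a unit value for some $b$. Then $\varphi_b(f)\notin\Gamma$.
\end{proof}

By Lemma~\ref{lem:whittaker}, an element of $Z_K$ that preserves $\Gamma$ also preserves $H$. Together with (G2), this recovers Helm's theorem \cite{Helm} that $\End_G(\Gamma)=Z_\cB$.

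\begin{theorem}
\label{thm:integral}
The map $L\mapsto L\otimes_{Z_\cB}-$ is an isomorphism $\Pic(Z_\cB)\to\Aut_0(\cB)$.
\end{theorem}

\begin{proof}
The centre acts on each irreducible $K$-representation by scalars, so the map is well defined. It is injective because $\Hom_G(\Gamma,L\otimes\Gamma)\simeq L$.

Let $\Phi\in\Aut_0(\cB)$. It commutes with $V\mapsto V_K$ and preserves each Bernstein block of $\cB_K$. By Corollary~\ref{cor:dat}, its restriction to $\cB_K$ is isomorphic to the identity, and we fix such an isomorphism. For each torsion-free $V\in\cB$, it identifies $\Phi(V)$ with a subrepresentation $V^\Phi\subseteq V_K$ that spans $V_K$, functorially in $V$.

We first show that $\Phi$ fixes every simple object of $\cB$. Such an object is an irreducible representation over $K$ or over $k$. If $V$ is a finitely generated lattice in an integral irreducible $K$-representation, then so is $V^\Phi$, and $\Phi(V/\fm V)\simeq V^\Phi/\fm V^\Phi$. By (G3), $\Phi$ acts trivially on the Grothendieck group of finite-length $k$-representations in $\cB$. So it fixes the irreducible ones.

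Next we compare $\Gamma^\Phi$ with $\Gamma$. By (G2), we have
\begin{align*}
L&:=\Hom_G(\Gamma,\Gamma^\Phi)=\{z\in Z_K\mid z\Gamma\subseteq\Gamma^\Phi\},\\
L'&:=\Hom_G(\Gamma^\Phi,\Gamma)=\{z\in Z_K\mid z\Gamma^\Phi\subseteq\Gamma\},
\end{align*}
and $L'L\subseteq\End_G(\Gamma)=Z_\cB$. Every simple quotient of $\Gamma$ is also a quotient of the projective object $\Gamma^\Phi$. So $L'\Gamma^\Phi$ lies in no maximal subrepresentation of $\Gamma$. By (G1), it follows that $\Gamma$ is a direct summand of a finite sum of copies of $\Gamma^\Phi$. Hence $L'L=Z_\cB$, so $L$ is invertible, and
\[
\Gamma^\Phi=LL'\Gamma^\Phi\subseteq L\Gamma\subseteq\Gamma^\Phi .
\]

An equivalence preserves preimages and intersections of subobjects. So Lemma~\ref{lem:whittaker} gives
\[
H^\Phi=\bigcap_\varphi\varphi^{-1}(\Gamma^\Phi)=\bigcap_\varphi\varphi^{-1}(L\Gamma)=LH
\]
inside $H_K$, where $\varphi$ runs over $\Hom_G(H,\Gamma)$. Thus $\Phi$ and $L\otimes-$ are isomorphic on the full subcategory of direct sums of copies of $H$. Both functors are exact and $H$ is a projective generator, so they are isomorphic on $\cB$.
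\end{proof}

To produce line bundles, we use Schanuel's construction for rings that are not seminormal (see \cite{Swan}).

\begin{proposition}
\label{prop:infinite}
If $\cB_K$ consists of more than one Bernstein block, then $\Pic(Z_\cB)$ is infinite.
\end{proposition}

\begin{proof}
By the depth decomposition \cite[Appendix~A]{Dat09}, there is a compact open pro-$p$ subgroup $J$ such that the component of $C_c(G/J,\cO)$ in $\cB$ generates $\cB$. So $z\in Z_K$ lies in $Z_\cB$ if and only if the function $z\cdot1_J\in C_c^\infty(G,K)$ is $\cO$-valued.

Twisting by unramified characters of $G$ makes each factor of $Z_K$ a $\bZ$-graded domain. Passing from $z$ to a homogeneous component restricts $z\cdot1_J$ to a fibre of the valuation of the determinant. Hence $Z_\cB$ is a graded subring of $Z_K$. A uniformizer in the centre of $G$ gives a homogeneous unit $t\in Z_\cB$ of non-zero degree.

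Let $e\neq0,1$ be an idempotent of $Z_K$. It has degree zero, and $e\notin Z_\cB$ because $\cB$ is a block. As $e\cdot1_J$ takes finitely many values, we have $\{a\in K\mid ae\in Z_\cB\}=b\cO$ for some non-zero $b\in\fm$. Then $x=\sqrt b\,e$ satisfies
\[
x\notin Z_\cB,\qquad x^2,x^3\in Z_\cB .
\]
The graded ring $Z'=Z_\cB[x]$ therefore has the property that $\Spec Z'\to\Spec Z_\cB$ is finite and bijective. So $Z'$ has no idempotents other than $0$ and $1$.

For $j\geq1$, put
\[
L_j=Z_\cB(1+xt^j)+Z_\cB x^2,\qquad L_j'=Z_\cB(1-xt^j)+Z_\cB x^2 .
\]
The product $L_jL_j'$ is an ideal of $Z_\cB$ that contains $1-x^2t^{2j}$ and $x^4$. So it equals $Z_\cB$, and $L_j$ is invertible.

Suppose that $L_i\simeq L_j$ with $i\neq j$. Then $L_j=yL_i$ for some $y\in L_jL_i'$ with $y^{-1}\in L_iL_j'$, so $y$ is a unit of $Z'$. A unit in a $\bZ$-graded domain is homogeneous. Hence, for each $d$, the product of the degree $d$ component of $y$ and the degree $-d$ component of $y^{-1}$ is an idempotent of $Z'$. It follows that $y$ is homogeneous. The element $y(1+xt^i)(1-xt^j)$ lies in $L_jL'_j=Z_\cB$, and two of its homogeneous components are $y$ and $yxt^i$. So both lie in $Z_\cB$. By symmetry $y^{-1}\in Z_\cB$, and hence $x\in Z_\cB$, which is a contradiction.
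\end{proof}

\begin{corollary}
\label{cor:false}
If $\ell$ divides $q-1$, then the principal block of $\GL_n(F)$ over $\Zl$ has infinitely many non-isomorphic self-equivalences that induce the identity on irreducible $\Ql$-representations.
\end{corollary}

\begin{proof}
Let $\lambda$ be a ramified character of $F^\times$ of order $\ell$. The trivial character and $\lambda\circ\det$ are congruent modulo $\fm$, but they lie in different Bernstein blocks. Now apply Theorem~\ref{thm:integral} and Proposition~\ref{prop:infinite}.
\end{proof}

\section{Comparison with earlier results}
\label{sec:comparison}

The earlier uniqueness statements known to us assume more about the equivalence than its effect on irreducible representations. We discuss two of them, and then the relation of our results to the theory of orders and to Dat's integral conjecture.

First, Dat's observation \cite[Remark~1.1.2]{Dat17} assumes compatibility with parabolic induction. Corollary~\ref{cor:dat} removes this assumption for groups of $\GL$-type. For general groups, the assumption does not suffice. Indeed, $h_L$ is central in $\End_M(\sigma\otimes S)$, so $\alpha_L$ fixes this subalgebra of $A$ pointwise, and therefore $\Phi_L\circ i_P\simeq i_P$ on the block of $\sigma$. This applies in particular to the non-trivial self-equivalence in Proposition~\ref{prop:sl8}.

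Second, Antor and Okada \cite{AO} prove a rigidity result for grading-preserving automorphisms of graded Hecke algebras that are the identity on the polynomial subalgebra. The automorphisms $\beta_\eps$ of \S\ref{sec:cocycles} are consistent with it, since they are non-trivial only on the additional group $R_u$. In Proposition~\ref{prop:upper}, the fact that a self-equivalence comes from an automorphism fixing $S$ is part of the conclusion.

Third, central invertible bimodules over orders were studied by Fr\"ohlich \cite{Fro}, who compared them with the Picard group of the centre and with local data. Over a discrete valuation ring, Lemma~\ref{lem:local} belongs to the theory of tiled orders; compare Haefner and Pappacena \cite{HP}. The algebra $A$ need not be of this kind at every point of $T/W$, and Lemma~\ref{lem:multfree} shows only that it is so in codimension one. This is why the class group appears in place of the Picard group. In Proposition~\ref{prop:notpic} the difference is realized at points where the induced representation has repeated constituents.

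Finally, Corollary~\ref{cor:false} concerns only the uniqueness proposed in \cite[\S1.2.2]{Dat17}, which already fails for the identity $L$-homomorphism. We do not address the existence of the integral equivalences conjectured there. Dat also proposes a weaker alternative to uniqueness: every equivalence over $\Ql$ that induces the transfer should extend to $\Zl$. By Corollary~\ref{cor:dat}, this alternative is equivalent to his existence conjecture.

\end{document}
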